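\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\im{Im}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathbb O}}

\begin{document}

\title{Semidefinite descriptions of separable cones\\ over arbitrary symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K,K'$ be symmetric cones, and let $\Sigma(K,K')$ be the separable cone generated by the products $x\otimes x'$ with $x\in K$, $x'\in K'$. Hildebrand determined when the PPT condition describes this cone for certain products of real, complex and quaternionic matrix cones. Fawzi showed that for two complex factors no semidefinite description exists once the PPT condition fails. We decide, for all symmetric cones and any number of factors, whether the separable cone is a spectrahedron and whether it is a projection of one. For exactly three pairs of irreducible cones it is a projection of a spectrahedron without being a spectrahedron: $(H_+(2),Q_+(3))$, $(H_+(2),O_+(3))$ and $(S_+(2),O_+(3))$. Here $S,H,Q,O$ refer to real, complex, quaternionic and octonionic matrices. The main step is an octonionic analogue of Woronowicz's theorem: every extreme positive map from $H_+(2)$ to $O_+(3)$ takes its values in a proper face.
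\end{abstract}

\section{Introduction}

Let $K\subset E$ and $K'\subset E'$ be closed convex cones with interior points and without lines. The finite sums of products $x\otimes x'$, with $x\in K$ and $x'\in K'$, form the {\sl separable cone} $\Sigma(K,K')$. Its dual is a cone of positive maps. In conic optimization and quantum information the factors are usually symmetric cones. Apart from the ray, the irreducible ones are the Lorentz cones $L_m$, the cones $S_+(n),H_+(n),Q_+(n)$ of real, complex and quaternionic positive semidefinite (PSD) matrices, and the octonionic cone $O_+(3)$. One would like to describe $\Sigma(K,K')$ by a linear matrix inequality (LMI). Failing that, one may allow auxiliary variables. In the first case the cone is a {\sl spectrahedron}, and in the second a {\sl spectrahedral shadow}.

The classical candidate is the PPT condition, which asks that a matrix and its partial transpose be PSD. The pairs of sizes for which it is exact are known from Terpstra \cite{Terpstra} for two real factors, and from St{\o}rmer \cite{Stormer} and Woronowicz \cite{Woronowicz} for two complex factors. Hildebrand \cite{Hil08} classified the exactness of the PSD and PPT conditions for the products $H_+(m)\otimes S_+(n)$ and $Q_+(m)\otimes S_+(n)$. His central result is that PPT is exact for $Q_+(2)\otimes S_+(3)$. He also found an LMI for two Lorentz cones \cite{Hil07}. In the other direction, Fawzi \cite{Fawzi}, building on Scheiderer \cite{Scheiderer}, proved that $\Sigma(H_+(m),H_+(n))$ is not a shadow whenever PPT is inexact. Related recent work on symmetric cones concerns copositive cones \cite{Nishijima} and factorization through Lorentz cones \cite{ALM}.

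The classification in \cite{Hil08} is about two particular tests. It also leaves out the products whose entries do not commute, and the octonionic cone. Here we remove these restrictions. For irreducible $K,K'$ other than rays we prove the following, up to the order of the factors.
\begin{itemize}
\item The separable cone is a spectrahedron exactly for the pairs $(L_m,L_n)$, $(L_m,S_+(3))$, $(L_4,H_+(3))$, and $(L_3,K')$ with $K'\ne O_+(3)$.
\item It is a shadow but not a spectrahedron exactly for $(L_4,Q_+(3))$, $(L_4,O_+(3))$ and $(L_3,O_+(3))$.
\item For all other pairs it is not a shadow.
\end{itemize}
Reducible cones and more than two factors are covered as well. The existence of the LMIs in the first item is known, or follows quickly from \cite{Hil08}. The second item shows that the alternative ``an exact LMI or no semidefinite description at all'', which holds for complex matrices, fails for symmetric cones in precisely three places.

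There are three main steps. First, we show that every positive map from $L_4\cong H_+(2)$ to $O_+(3)$ is a sum of positive maps into proper faces, and deduce a semidefinite description. This uses Hildebrand's theorem on $Q_+(2)\otimes S_+(3)$, which appears after taking a Schur complement. Second, we exclude LMIs without auxiliary variables for $(L_4,Q_+(3))$ and $(L_3,O_+(3))$. The obstructions are a non-exposed face and the non-associativity of the octonions, respectively. Third, we show that the first result cannot be extended to $L_5$, even with $H_+(3)$ as the other factor.

Section 2 fixes the notation and states the results we quote. Section 3 treats inclusions between the cones and the remaining spectrahedral case. The three steps occupy Section 4, Sections 5 and 6, and Section 7. The classification is assembled in Section 8. An appendix collects the facts about octonionic matrices that we need.

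\section{Definitions and preliminaries}

A symmetric cone is the cone of squares of a Euclidean Jordan algebra \cite{FK}. It is self-dual and is a direct sum of irreducible ones. We write $\succeq$ for the order it defines. The irreducible cones of rank 2 are the Lorentz cones $L_m\subset\R^m$, $m\ge3$. The cones $S_+(2),H_+(2),Q_+(2),O_+(2)$ are isomorphic to $L_3,L_4,L_6,L_{10}$. The spaces of hermitian matrices are denoted by ${\cal S}(n),{\cal H}(n),{\cal Q}(n),{\cal O}(n)$.

\begin{definition}
For symmetric cones $K_1,\dots,K_r$, let $\Sigma(K_1,\dots,K_r)$ be the cone of finite sums of products $x_1\otimes\dots\otimes x_r$ with $x_l\in K_l$. Let $P(K_1,\dots,K_r)$ be its dual cone.
\end{definition}

Both cones are closed and are invariant under the automorphisms of the factors. We regard $P(K,K')$ as the cone of linear maps sending $K$ into $K'$.

\begin{definition}
A closed convex cone without lines is a {\sl spectrahedron} if it is the preimage of some $S_+(N)$ under a linear map. It is a {\sl (spectrahedral) shadow} if it is a linear image of a linear section of some $S_+(N)$.
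\end{definition}

For cones, constant terms in the LMI or complex entries give nothing more. Both classes are closed under linear sections and direct sums. The dual of a shadow with interior points is a shadow \cite{GPT}.

In suitable coordinates the extreme rays of $L_m$ are generated by $\nu(x)=(1,x,|x|^2)$, $x\in\R^{m-2}$, and by $\nu(\infty)=(0,0,1)$. They form a sphere, on which the automorphisms act transitively by M\"obius transformations. An element of $P(L_m,K)$ is thus a polynomial
\begin{equation}\label{form}
M(x)=M_0+\sum_{l=1}^{m-2}x_lM_l+|x|^2M_\infty
\end{equation}
with values in $K$, and $M(\infty)=M_\infty$.

\begin{theorem}\label{known}
\begin{itemize}
\item[(a)] {\upshape\cite{Hil07}} $\Sigma(L_m,L_n)$ is a spectrahedron.
\item[(b)] {\upshape\cite{Hil08}} A matrix in ${\cal S}(2)\otimes{\cal S}(n)$, ${\cal S}(2)\otimes{\cal H}(n)$ or ${\cal S}(2)\otimes{\cal Q}(n)$ is separable if and only if it is PSD.
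\item[(c)] {\upshape\cite{Stormer,Woronowicz}} A matrix in ${\cal H}(2)\otimes{\cal H}(n)$, $n\le3$, is separable if and only if it is PPT.
\item[(d)] {\upshape\cite{Hil08}} A matrix in ${\cal Q}(2)\otimes{\cal S}(3)$ is separable if and only if it is PPT.
\end{itemize}
\end{theorem}

We also use the dual forms of (c) and (d).
\begin{itemize}
\item[(c$'$)] Every $M\in P(L_4,H_+(2))$ is a sum of terms $\psi(x)\psi(x)^*$ with real affine maps $\psi:\R^2\to\C^2$.
\item[(d$'$)] Every polynomial map $\R^2\to Q_+(2)$ of degree at most 2 is a sum of terms $\psi(x)\psi(x)^*$ and $(\psi(x)\psi(x)^*)^T$ with real affine maps $\psi:\R^2\to\HH^2$.
\end{itemize}

\begin{lemma}\label{witt}
Let $V\subset\R^m$ be a subspace of dimension $k\ge2$ meeting the interior of $L_m$. Any subset of $L_m$ whose span has dimension at most $k$ can be moved into $V$ by an element of the connected Lorentz group $SO^+(1,m-1)$.
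\end{lemma}

\begin{proof}
The span either contains a timelike vector, or is contained in one null line. In both cases Witt's theorem gives an isometry moving it into $V$. Composing with $-\id$ and a reflection preserving $V$, if necessary, puts the isometry in $SO^+(1,m-1)$.
\end{proof}

\section{Relations between the cones and spectrahedral cases}

\begin{lemma}\label{sub}
Let $K_l'\subset K_l$ be the cones of Jordan subalgebras $E_l'\subset E_l$, not necessarily with the same unit. Then $\Sigma(K_1',\dots,K_r')$ is the section of $\Sigma(K_1,\dots,K_r)$ by $E_1'\otimes\dots\otimes E_r'$.
\end{lemma}

\begin{proof}
By self-duality the orthogonal projection onto $E_l'$ maps $K_l$ into $K_l'$. Apply the tensor product of these projections to a separable decomposition.
\end{proof}

The lemma applies to the inclusions $L_m\subset L_{m+1}$, $S_+(n)\subset S_+(n+1)$, $S_+(n)\subset H_+(n)\subset Q_+(n)$ and $Q_+(3)\subset O_+(3)$. Both of our properties therefore pass to smaller factors. The next statement is a direct consequence of Hildebrand's theorem, using spinor representations as in \cite{Hil07}.

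\begin{prop}\label{LS3}
$\Sigma(L_m,S_+(3))$ is a spectrahedron for every $m$.
\end{prop}

\begin{proof}
We may assume $m\ge6$. Take anticommuting hermitian matrices $\gamma_1,\dots,\gamma_m$ with square $I$. In the standard coordinates of $L_m$ put $\gamma(x)=x_0I+\sum_{l=1}^{m-1}x_l\gamma_l$, so that $\gamma(x)\succeq0$ if and only if $x\in L_m$. We claim that $\rho$ is separable if and only if $(\gamma\otimes\id)(\rho)\succeq0$. Necessity is clear.

The condition is Lorentz invariant. Indeed, hyperbolic rotations are realized by congruence with $\cosh\theta\,I+\sinh\theta\,\gamma_1$, and the reflection along a spatial unit vector $v$ by conjugation with $\gamma(v)\gamma_m$.

For sufficiency we may assume $(\gamma\otimes\id)(\rho)\succ0$. The contractions of $\rho$ with matrices in ${\cal S}(3)$ form a subspace of $\R^m$ of dimension at most 6. It meets the interior of $L_m$, as one sees by contracting with $I$. By Lemma \ref{witt} we may assume $\rho\in\R^6\otimes{\cal S}(3)$. The matrices $\gamma_1,\dots,\gamma_5$ contain both irreducible representations of the complex Clifford algebra on five generators, because $\gamma_6$ anticommutes with their product. Hence $\rho$ is PSD in every representation of this algebra. This includes those given by the isomorphism $\R^6\cong{\cal Q}(2)$ and by its transpose. So $\rho$ is PPT, and Theorem \ref{known}(d) applies.
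\end{proof}

\section{$\Sigma(L_4,O_+(3))$ is a spectrahedral shadow}

In this section $K=O_+(3)$, $\Sigma=\Sigma(L_4,K)$ and $P=P(L_4,K)$. The last two cones have dimension 108. As in the appendix, elements of ${\cal O}(3)$ are written as triples $(a,b,Y)\in\R\oplus\OO^2\oplus{\cal O}(2)$, and $q(u)=uu^*$, $c(u)=(1,u,q(u))$.

For a polynomial $f$ on $\R^2$, let $f^{[d]}$ be its homogeneous part of degree $d$. We complexify all spaces, using a unit $\sqrt{-1}$ unrelated to the octonions, and extend multilinear maps complex multilinearly. Put $p=(1,\sqrt{-1})$. A real polynomial $f$ of degree at most 2 has the form (\ref{form}) if and only if $f^{[2]}(p)=0$.

We begin with a normal form. Let $M=(a,b,Y)\in P$ satisfy $\langle M_\infty,(1,0,0)\rangle=0$. Then $M_\infty=(0,0,Y_\infty)$, so $a$ and $b$ are affine. Being nonnegative, $a$ is constant. If $a=0$, then $M$ takes its values in a proper face of $K$. Otherwise we scale $M$ so that $a=1$, and put
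\begin{equation}\label{schur}
S(x)=Y(x)-q(b(x)),\qquad \beta=b^{[1]}(p).
\end{equation}
Then $S$ has degree at most 2, and
\begin{equation}\label{schur2}
S(x)\succeq0,\qquad \det M(x)=\det S(x),\qquad S^{[2]}(p)=-q(\beta).
\end{equation}

Let $P_0$ be the closed set of all $M\in P$ with $\det M(x)\equiv0$.

\begin{lemma}\label{generic}
$P=\conv P_0$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of nonzero $\rho\in\Sigma$ that are orthogonal to some $M\in P\setminus P_0$. We show that $Z$ has small dimension. Write such a $\rho$ as $\sum_{l=1}^N\nu(x^l)\otimes X_l$, with distinct points $x^l$ of the sphere and nonzero $X_l\in K$, where $X_1$ has the largest rank. Then $\langle M(x^l),X_l\rangle=0$ for all $l$. We claim that one of the following holds:
\begin{itemize}
\item[(i)] $N\le5$ and all $X_l$ have rank 1;
\item[(ii)] all $x^l$ lie on a circle, except for at most one, whose $X_l$ has rank 1.
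\end{itemize}
Here a line together with $\infty$ counts as a circle. The claim is invariant under automorphisms. We may thus assume that $x^1=\infty$ and that $X_1$ is $\diag(1,0,0)$, $\diag(1,1,0)$ or $I$. The normal form applies, with $a=1$ since $M\notin P_0$. The polynomial $D=\det S$ is nonnegative and nonzero, has degree at most 4, and vanishes at $x^2,\dots,x^N$.

Suppose that $X_1$ has rank at least 2. Then $\det Y_\infty=0$. From $0\preceq S^{[2]}(x)\preceq|x|^2Y_\infty$ we get $D^{[4]}=\det S^{[2]}=0$. Being nonnegative, $D$ then has degree at most 2. Its zeros lie on a line, and (ii) holds.

Suppose that all $X_l$ have rank 1. By Hilbert's theorem on ternary quartics \cite{Hilbert}, $D=\sum_jr_j^2$ with nonzero polynomials $r_j$ of degree at most 2. Let $r$ be their greatest common divisor. If $r$ is constant, then $D$ has at most four zeros by B\'ezout's theorem, and (i) holds. If $\deg r=1$, the zeros of $D$ form a line and at most one more point, and (ii) holds. If $\deg r=2$, then $D$ is a multiple of $r^2$. Since $D^{[4]}(p)=\det q(\beta)=0$, we get $r^{[2]}(p)=0$. The zeros of $r$ then lie on a circle, and (ii) holds again. This proves the claim.

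The elements of rank 1 in $K$ form a set of dimension 17. The sums of type (i) thus have dimension at most $5(2+17)=95$. Circles depend on 3 parameters, and each spans a 3-dimensional subspace of $\R^4$. The sums of type (ii) thus have dimension at most $3+81+19=103$. Both sets are semialgebraic, while $\partial\Sigma$ has dimension 107 at each of its points. Hence $\partial\Sigma\setminus Z$ is dense in $\partial\Sigma$.

By compactness, every point of $\partial\Sigma$ is therefore orthogonal to a nonzero element of $P_0$. It follows that the dual cone of $P_0$ is $\Sigma$. Finally, $\conv P_0$ is closed, since it is generated by a compact subset of a base of $P$.
\end{proof}

\begin{lemma}\label{four}
Let $S:\R^2\to O_+(2)$ be a nonzero polynomial map of degree at most 2. Then there is a 4-dimensional real vector space $\Psi$ of affine maps $\psi:\R^2\to\OO^2$, each satisfying $q(\psi(x))\preceq C_\psi S(x)$ for some constant $C_\psi$ and all $x$.
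\end{lemma}

\begin{proof}
By (A3) the statement is invariant under $SO^+(1,9)$. The values of $S$ span at most 6 dimensions, so by Lemma \ref{witt} we may assume that they lie in $Q_+(2)$. Transposition of ${\cal Q}(2)$ is the restriction of an element of $SO^+(1,9)$. By (d$'$) we may thus assume that $q(\psi_0)\preceq S$ for some nonzero affine $\psi_0:\R^2\to\HH^2$. For $\kappa\in\HH$ we have $q(\psi_0\kappa)=|\kappa|^2q(\psi_0)$. Take $\Psi=\psi_0\HH$.
\end{proof}

\begin{theorem}\label{extreme}
Every extreme ray of $P(L_4,O_+(3))$ is generated by a map with values in a proper face of $O_+(3)$.
\end{theorem}

\begin{proof}
Let $M$ generate an extreme ray. By Lemma \ref{generic}, $M\in P_0$. In particular $M_\infty$ is singular, so an automorphism of $K$ brings $M$ to normal form. We may assume $a=1$. Then $\det S\equiv0$. Put $n=q(\beta)$.

Suppose that $n=0$. Then $c(b(x))$ and $(0,0,S(x))$ both have the form (\ref{form}). They belong to $P$ and their sum is $M$, so $S=0$ by extremality. Thus $M_0$ and $M_\infty$ have rank at most 1. Since $M(x)+M(-x)=2M_0+2|x|^2M_\infty$, all values of $M$ lie in the face of $M_0+M_\infty$. This face is proper.

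Suppose that $n\ne0$. Then $S\ne0$ by (\ref{schur2}). Let $\Psi$ be as in Lemma \ref{four}. For $\psi\in\Psi$, (A2) gives $\widetilde{S(x)}\psi(x)\equiv0$. Evaluating the cubic part of this identity at $p$, we obtain $\tilde n\,\psi^{[1]}(p)=0$. By (A1) also $\tilde n\beta=0$. Lemma \ref{null} now shows that
\[ q\bigl(\beta,\psi^{[1]}(p)\bigr)\in\C n\qquad(\psi\in\Psi). \]
Since $\Psi$ has real dimension 4 and $\C n$ has real dimension 2, this expression vanishes for some nonzero $\psi\in\Psi$. Scale $\psi$ so that $q(\psi)\preceq S$. The nonzero polynomial $T=(0,\psi,2q(b,\psi))$ has the form (\ref{form}), because $T^{[2]}(p)=0$. By (A4),
\[ M(x)\pm T(x)=\tau_{b(x)}\bigl(1,\pm\psi(x),S(x)\bigr)\in K . \]
As $T$ is not a multiple of $M$, this contradicts extremality.
\end{proof}

\begin{theorem}\label{shadow}
A polynomial $M:\R^2\to{\cal O}(3)$ of the form (\ref{form}) belongs to $P(L_4,O_+(3))$ if and only if
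\[ F_M(x,u)=\langle M(x),c(u)\rangle,\qquad x\in\R^2,\ u\in\OO^2, \]
is a sum of squares of real polynomials that are affine in $x$ and affine in $u$. Hence $P(L_4,O_+(3))$ is a linear section of a linear image of $S_+(51)$, and $\Sigma(L_4,O_+(3))$ is a shadow.
\end{theorem}

\begin{proof}
The condition is sufficient, because the $c(u)$ generate a dense set of extreme rays of $K$. The maps satisfying it form a closed convex cone. By Theorem \ref{extreme} it remains to treat a map $M\in P$ whose values are orthogonal to some $X\in K$ of rank 1.

Applying automorphisms of $K$ arbitrarily close to the identity, we may assume that the first entry of $X$ is nonzero. Then $X$ is a multiple of some $c(w)$. Replacing $M$ by $\tau_w^*M$ translates the variable $u$, so we may assume $w=0$. Now $M=(0,0,Y)$ and $F_M=\langle Y(x),q(u)\rangle$. The values of $Y$ span at most 4 dimensions. By Lemma \ref{witt} and (A3), after a linear change of $u$ they lie in $H_+(2)$. By (c$'$), $Y$ is a sum of terms $q(\psi(x))$ with $\psi$ affine and $\C^2$-valued. Since $\psi_1,\psi_2,u_1$ lie in an associative subalgebra,
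\[ \langle q(\psi),q(u)\rangle=|\bar\psi_1u_1+\bar\psi_2u_2|^2 . \]
This is a sum of eight squares of the required kind. The Gram matrices of such sums have size $3\cdot17=51$.
\end{proof}

\section{$\Sigma(L_4,Q_+(3))$ is not a spectrahedron}

Every face of a spectrahedron is exposed \cite{RG}, and this applies also to affine sections of spectrahedral cones. We exhibit a planar section with a non-exposed point.

In this section $L_4$ is taken in standard coordinates, with extreme rays generated by $(1,x)$, $x\in\R^3$, $|x|=1$. For $(s,t)\in\R^2$ put $\rho(s,t)=e_0\otimes I+\sum_{l=1}^3e_l\otimes X_l$, where
\[
X_1=\frac12\begin{pmatrix}0&-tj&s\\tj&0&0\\s&0&0\end{pmatrix},\quad
X_2=\frac12\begin{pmatrix}0&-tk&-si\\tk&0&0\\si&0&0\end{pmatrix},\quad
X_3=\begin{pmatrix}0&t&0\\t&0&0\\0&0&0\end{pmatrix}.
\]
Let $C$ be the convex set of all $(s,t)$ for which $\rho(s,t)$ is separable.

\begin{lemma}\label{lemniscate}
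The set $C$ contains the curve $(\sin\theta,\sin\theta\cos\theta)$. Every $(s,t)\in C$ satisfies $t\le1/2$, and $t=1/2$ implies $s^2\le1/2$.
\end{lemma}

\begin{proof}
For $\phi\in[0,2\pi]$ and $\epsilon=\pm1$ put
\[ x=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \epsilon\cos\theta),\qquad
z=(1,\ \epsilon\sin\theta+\cos\theta\,e^{i\phi}j,\ e^{i\phi})^T. \]
The matrix $zz^*$ has unit diagonal. Its $(2,1)$ and $(3,1)$ entries are $z_2$ and $z_3$, and its $(2,3)$ entry is $\epsilon\sin\theta\,e^{-i\phi}+\cos\theta\,e^{2i\phi}j$. Hence the average of $(1,x)\otimes zz^*$ over $\phi$ and $\epsilon$ is $\rho(\sin\theta,\sin\theta\cos\theta)$.

Now let $\rho(s,t)=\sum(1,x)\otimes zz^*$ be any decomposition with $|x|=1$, the summation index being suppressed. Then $\sum|z_l|^2=1$ for $l=1,2,3$. For real $\eta$,
\[ (1+\eta)t=\sum\langle z_2\bar z_1,\ x_3+\eta(x_1j+x_2k)\rangle,\qquad
s=\sum\langle z_3\bar z_1,\ x_1+x_2i\rangle . \]
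With $\mu=\sum(x_1^2+x_2^2)|z_1|^2$, the Cauchy--Schwarz inequality gives
\[ (1+\eta)^2t^2\le1-\mu+\eta^2\mu,\qquad s^2\le\mu . \]
For $\eta=1$ we get $t\le1/2$. If $t=1/2$, the first inequality holds for all $\eta$, with equality at $\eta=1$. Comparing derivatives there gives $\mu=1/2$.
\end{proof}

\begin{theorem}\label{Q3}
$\Sigma(L_4,Q_+(3))$ is not a spectrahedron.
\end{theorem}

\begin{proof}
By the lemma, the line $t=1/2$ supports $C$ along the segment $s^2\le1/2$. The endpoint $(1/\sqrt2,1/2)$ is therefore an extreme point of $C$. The curve in the lemma passes through this point with a nonzero horizontal tangent vector. So $t=1/2$ is the only supporting line there, and the point is not exposed.
\end{proof}

\section{$\Sigma(L_3,O_+(3))$ is not a spectrahedron}

In this section $K=O_+(3)$, $\Sigma=\Sigma(L_3,K)$, and $P$ is the cone of polynomials $\R\to K$ of degree at most 2. We follow the kernel of a hypothetical pencil along a family of boundary points on which its rank is constant. The same device is used, for a different cone and with a different obstruction, in \cite{OpenAI}.

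Suppose that $\Sigma=\{\rho:{\cal L}(\rho)\succeq0\}$ for a linear map ${\cal L}$ into ${\cal S}(N)$. After removing the common kernel, ${\cal L}$ is positive definite at an interior point. For $\xi,\xi'\in\R^N$ define an ${\cal O}(3)$-valued polynomial $\Omega(\xi,\xi')$ of degree at most 2 by
\[ \langle\Omega(\xi,\xi'),\rho\rangle=\xi^T{\cal L}(\rho)\xi' . \]
Then $\Omega$ is symmetric and bilinear, and $\Omega(\xi,\xi)\in P\setminus\{0\}$ for $\xi\ne0$. We say that $\xi$ {\sl represents} $\omega$ if $\Omega(\xi,\xi)=\omega$.

By (A3) and (A4), the polynomials $\omega(t)=c(u+tv)$, with $u,v\in\OO^2$ and $v\ne0$, lie in a single orbit ${\cal C}$ of the automorphisms of the two factors. For $\omega\in{\cal C}$ let ${\cal N}(\omega)=\{\xi:\Omega(\xi,\xi)\in\R\omega\}$.

\begin{lemma}
${\cal N}(\omega)$ is a nonzero linear subspace.
\end{lemma}

\begin{proof}
We may take $\omega(t)=c(tv)$. Put $\rho=\sum_{t=1}^5\nu(t)\otimes\bigl((\tr\omega(t))I-\omega(t)\bigr)\in\Sigma$. If $M\in P$ is orthogonal to $\rho$, then $M(t)=M_{11}(t)\omega(t)$ at five points, and hence identically. Comparing degrees shows that $M_{11}$ is constant. So $\rho$ is a boundary point exposing the ray of $\omega$, and ${\cal N}(\omega)=\ker{\cal L}(\rho)\ne0$.
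\end{proof}

Call $\omega\in{\cal C}$ {\sl regular} if $\dim{\cal N}(\omega)$ is minimal. The graph of ${\cal N}$ is closed. Hence the regular points form an open subset of ${\cal C}$, on which ${\cal N}$ is continuous. In particular, if $\omega_r\to\omega$ in ${\cal C}$ and $\omega$ is regular, then every representative of $\omega$ is a limit of representatives of the $\omega_r$.

\begin{lemma}\label{cross}
Let $\xi,\xi'$ represent $c(u(t))$ and $c(u(t)+d(t))$, where $u,d$ are affine. Then $\Omega(\xi,\xi')(t)=\tau_{u(t)}(\lambda,y(t),0)$, where $\lambda$ is constant, $y$ is affine, and $4q(y(t))\preceq q(d(t))$.
\end{lemma}

\begin{proof}
Write $\tau_{-u}\Omega(\xi,\xi')=(\lambda,y,Z)$, with polynomials $\lambda,y,Z$. Applying $\tau_{-u}$ to $\Omega(\xi+s\xi',\xi+s\xi')$ shows that for all real $s$
\[ \bigl(1+2s\lambda+s^2,\ 2sy+s^2d,\ 2sZ+s^2q(d)\bigr)\in K . \]
The first entry gives $|\lambda|\le1$, so $\lambda$ is constant. The last entry gives $Z=0$. For small $s\neq0$, (A4) then gives $(1+2s\lambda+s^2)q(d)\succeq q(2y+sd)$. Letting $s\to0$ we get $4q(y)\preceq q(d)$. In particular $2|y|\le|d|$, so $y$ is affine.
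\end{proof}

For a unit octonion $a$, let $\omega_a(t)=c(ta,0)$.

\begin{lemma}\label{rigid}
Let $a,a'$ be unit octonions such that $\delta=a'-a$ is real and nonzero. Suppose that $\omega_a,\omega_{a'}$ are regular and are represented by $\xi,\xi'$. Then
\[ \Omega(\xi,\xi')(t)=\begin{pmatrix}\lambda&t\bar w&0\\tw&\mu t^2&0\\0&0&0\end{pmatrix},\qquad\text{with}\quad \mu=\lambda\langle a,a'\rangle . \]
\end{lemma}

\begin{proof}
Apply Lemma \ref{cross} with $u=(ta,0)$ and $d=(t\delta,0)$. It gives $y=(t\eta,0)$ for some $\eta\in\OO$. So $\Omega(\xi,\xi')$ has the stated shape, with $w=\eta+\lambda a$ and $\lambda+\mu=2\langle a,w\rangle$. Exchanging $\xi$ and $\xi'$ gives $\lambda+\mu=2\langle a',w\rangle$ as well. Hence $w$ is imaginary.

We claim that $\eta$ is real. Let $\alpha\ne0$ be an imaginary octonion so small that $c(\alpha+ta',0)$ is regular, and let $\xi''$ represent this polynomial. For the pair $\xi,\xi''$, Lemma \ref{cross} gives $y=(y_0+t\eta'',0)$. Fix $\beta\in\OO\setminus\{0\}$. Choose representatives $\xi_r$ of $c(\alpha+ta',r\beta)$ with $\xi_r\to\xi''$ as $r\to0$. For the pair $\xi,\xi_r$ we have $d=(\alpha+t\delta,r\beta)$. By (A2) the corresponding $y=(y_1,y_2)$ satisfies
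\[ y_2(t)=r\bigl(\beta(\alpha+t\delta)^{-1}\bigr)y_1(t). \]
The right-hand side is bounded, so the affine function $y_2$ is constant. Compare its values at $t=0$ and as $t\to\infty$, divide by $r$, and let $r\to0$. The result is
\[ (\beta\alpha^{-1})y_0=\beta\eta''/\delta\qquad\text{for all }\beta\in\OO . \]
Taking $\beta=1$ gives $\eta''=\delta\alpha^{-1}y_0$. Thus $(\beta\alpha^{-1})y_0=\beta(\alpha^{-1}y_0)$ for all $\beta$. By (A5), $y_0\in\R+\R\alpha$, and therefore $\eta''\in\R+\R\alpha$. Now let $\alpha\to0$ and $\xi''\to\xi'$, first along $\alpha\in\R i$ and then along $\alpha\in\R j$. We obtain $\eta\in(\R+\R i)\cap(\R+\R j)=\R$, as claimed.

Consequently $w=\lambda\im a$. The distinct unit octonions $a,a'$ have the same imaginary part, so their real parts are opposite. Hence $w=\lambda(a+a')/2$ and $\mu=2\langle a,w\rangle-\lambda=\lambda\langle a,a'\rangle$.
\end{proof}

\begin{theorem}\label{O3}
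$\Sigma(L_3,O_+(3))$ is not a spectrahedron.
\end{theorem}

\begin{proof}
Suppose that a pencil ${\cal L}$ exists. Composing it with an automorphism, we may assume that $\omega_i$ is regular. Let $\xi$ represent $\omega_i$. For small $\epsilon>0$ put $a_\pm=\pm\epsilon+i\sqrt{1-\epsilon^2}$. The polynomials $\omega_{a_\pm}$ are regular and have representatives $\xi_\pm$ tending to $\xi$ as $\epsilon\to0$. Let $\lambda,\mu$ be the coefficients of $\Omega(\xi_-,\xi_+)$ in Lemma \ref{rigid}. Then $\lambda\to1$, and $\mu=(1-2\epsilon^2)\lambda$.

Let $\sigma$ be the automorphism of $P$ that exchanges the first two rows and columns and replaces $M(t)$ by $t^2M(1/t)$. It maps $\omega_a$ to $\omega_{\bar a}$ and exchanges the roles of $\lambda$ and $\mu$. The pencil ${\cal L}\circ\sigma^*$ also describes $\Sigma$, and its bilinear map is $\sigma\Omega$. For this pencil the $\omega_{\bar a_\pm}$ are regular and are represented by $\xi_\pm$. So Lemma \ref{rigid} also gives $\lambda=(1-2\epsilon^2)\mu$. Hence $\lambda=0$, which contradicts $\lambda\to1$.
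\end{proof}

\section{Counterexamples against semidefinite representability}

The following criterion is a variant of those of Scheiderer \cite{Scheiderer} and Fawzi \cite{Fawzi}, and the idea of its proof is theirs. Fawzi states it for spaces spanned by a downward closed set of monomials. Because of the term $|x|^2$ in (\ref{form}) we need other spaces, so we give a proof.

\begin{prop}\label{sos}
Let $V$ be a finite-dimensional space of real polynomials on $\R^d$, invariant under translations and under the dilations $x\mapsto\epsilon x$, $\epsilon>0$. If the cone $V_+$ of nonnegative polynomials in $V$ is a shadow, then every $f\in V_+$ is a sum of squares of polynomials.
\end{prop}

\begin{proof}
Write $V_+=\pi(U\cap S_+(N))$, with $U$ a subspace and $\pi$ linear. Passing to a face of $S_+(N)$, we may assume that $U$ contains a positive definite matrix. By conic duality, for every $x$ there is $B(x)\in{\cal S}(N)$ with $(\pi A)(x)=\tr(B(x)^2A)$ for all $A\in U$. We can choose $B$ semialgebraic, and it is then analytic on some open ball \cite{BCR}. On this ball every $f=\pi A\in V_+$ equals the squared Frobenius norm of $A^{1/2}B(x)$. It is thus a sum of squares from the space $W$ spanned by the entries of $B$. By translation invariance we may center the ball at $0$.

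Choose a basis $g_1,\dots,g_k$ of $W$ adapted to the filtration by the order of vanishing at $0$. The lowest homogeneous Taylor terms $h_1,\dots,h_k$ of the $g_l$ are then linearly independent. Let $d_l=\deg h_l$. The functions $g_l^\epsilon(x)=\epsilon^{-d_l}g_l(\epsilon x)$ converge to $h_l$ uniformly on $|x|\le1$ as $\epsilon\to0$.

Let $f\in V_+$. Since $f(x/\epsilon)$ also lies in $V_+$, for small $\epsilon$ we have $f=(g^\epsilon)^TG_\epsilon g^\epsilon$ on $|x|\le1$, with $G_\epsilon\succeq0$. Integrate this identity over the unit ball. Since $\int hh^T$ is positive definite, the $G_\epsilon$ are bounded. A limit point $G\succeq0$ satisfies $f=h^TGh$.
\end{proof}

Parametrize a dense set of extreme rays of each factor by $\nu(x)$ for a Lorentz cone, and by $zz^*$ with $z_0=1$ for a matrix cone. This identifies $P(K_1,\dots,K_r)$ with the cone $V_+$ of a space $V$ as in the proposition. So if $\Sigma(K_1,\dots,K_r)$ is a shadow, every element of its dual is a sum of squares in these affine coordinates. For a complex factor this is weaker than being a sum of squares of forms in $z$ and $\bar z$. We therefore work with a real polynomial from the start.

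\begin{lemma}\label{quartic}
The polynomial
\[ f(x_1,x_2,x_3)=(x_1^2+x_2^2)(x_1^2+x_2^2+x_3^2)+x_2^2+x_3^2-2\sqrt{10}\,x_1x_2x_3 \]
is nonnegative and is not a sum of squares.
\end{lemma}

\begin{proof}
Put $r=x_1^2+x_2^2$ and $|x_2|=s\sqrt r$, with $0\le s\le1$. Then $f=(r+1)x_3^2-2\sqrt{10}\,x_1x_2x_3+r^2+x_2^2$. It is nonnegative provided that
\[ (r+1)(x_2^2+r^2)\ge10x_1^2x_2^2=10r^2s^2(1-s^2). \]
By Cauchy--Schwarz the left-hand side is at least $r^2(1+s)^2$, so it suffices to show $10s^2(1-s)\le1+s$. For $s\le1/2$ this follows from $s(1-s)\le1/4$. For $s\ge1/2$ it follows from $s^2(1-s)\le4/27$.

Suppose that $f$ is a sum of squares. Since $f(x_1,0,0)=x_1^4$ and $f(0,0,x_3)=x_3^2$, the polynomials being squared involve only the monomials $x_1^2$, $x_2^2$, $x_1x_2$, $x_1x_3$, $x_2x_3$, $x_2$, $x_3$. Let $[m]$ be the vector of their coefficients at the monomial $m$. Comparing coefficients shows that $[x_1^2]$, $[x_2^2]$, $[x_1x_3]$, $[x_2]$, $[x_3]$ are unit vectors, and that
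\[ |[x_1x_2]|^2=2-2\langle[x_1^2],[x_2^2]\rangle\le4 . \]
The coefficient of $x_1x_2x_3$ is $2\langle[x_1x_2],[x_3]\rangle+2\langle[x_1x_3],[x_2]\rangle$. Its absolute value is at most $6<2\sqrt{10}$, a contradiction.
\end{proof}

\begin{theorem}\label{negative}
None of the cones $\Sigma(L_5,H_+(3))$, $\Sigma(L_4,S_+(4))$, $\Sigma(S_+(3),S_+(3))$, $\Sigma(L_3,L_3,L_3)$ is a shadow.
\end{theorem}

\begin{proof}
The last two cases are already covered by Fawzi's criterion. For the third cone, take a nonnegative biquadratic form in $3+3$ variables that is not a sum of squares \cite{Terpstra}. Its dehomogenization is not one either, since the polynomials being squared would be affine in each group of variables. For the fourth cone, take the Choi--Lam polynomial $1+x^2y^2+y^2z^2+z^2x^2-4xyz$, which is nonnegative and not a sum of squares \cite{CL}.

For $(L_5,H_+(3))$, with $x\in\R^3$ and $z=(z_0,z_1,z_2)\in\C^3$, put
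\begin{align*}
R&=|(x_1+ix_2)z_0-z_1|^2+|x_3z_0-z_2|^2,\\
F&=|x|^2|z_1|^2+x_2\im(z_1\bar z_0)+|z_2|^2-2\sqrt{10}\,x_1\im(z_1\bar z_2).
\end{align*}
For $(L_4,S_+(4))$, with $x\in\R^2$ and $z=(z_0,\dots,z_3)\in\R^4$, put
\begin{align*}
R&=(x_1z_0-z_1)^2+(x_2z_0-z_2)^2,\\
F&=|x|^2(z_1^2+z_2^2+z_3^2)+z_2^2+z_3^2-2\sqrt{10}\,x_1z_2z_3 .
\end{align*}
In both cases $R$ and $F$ are linear functions of $\nu(x)\otimes zz^*$, and $R\ge0$. Substituting $z=(1,x_1+ix_2,x_3)$, respectively $z=(1,x_1,x_2,x_3)$, turns $R$ into $0$ and $F$ into $f$.

Moreover, $F\ge0$ at every extreme product vector at which $R=0$. For finite $x$ and $z_0\ne0$ this is Lemma \ref{quartic}. For finite $x$ and $z_0=0$ we have $z_1=z_2=0$, and the claim is evident. At $x=\infty$ the value of $F$ is its coefficient at $|x|^2$, which is nonnegative.

Let $G$ be an interior point of the dual of the separable cone, and let $\epsilon>0$. By compactness of the set of normalized extreme product vectors, $F+\epsilon G+CR$ lies in this dual cone for large $C$. If the separable cone were a shadow, this function would be a sum of squares for $z_0=1$, by Proposition \ref{sos}. The substitution above would show that $f+\epsilon g$ is a sum of squares, where $g$ is a fixed polynomial of degree at most 4. Sums of squares of bounded degree form a closed cone. Letting $\epsilon\to0$ thus contradicts Lemma \ref{quartic}.
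\end{proof}

\section{Conclusions}

The preceding sections combine to give the following classification.

\begin{theorem}\label{main}
Let $K,K'$ be irreducible symmetric cones of rank at least 2. Up to the order of the factors:
\begin{itemize}
\item[(a)] $\Sigma(K,K')$ is a spectrahedron if and only if $(K,K')$ is $(L_m,L_n)$, $(L_m,S_+(3))$, $(L_4,H_+(3))$, or $(L_3,K')$ with $K'\ne O_+(3)$.
\item[(b)] $\Sigma(K,K')$, or equivalently the cone $P(K,K')$ of positive maps, is a spectrahedral shadow if and only if $(K,K')$ is listed in (a) or is one of $(L_3,O_+(3))$, $(L_4,Q_+(3))$, $(L_4,O_+(3))$.
\end{itemize}
\end{theorem}

\begin{proof}
We use Lemma \ref{sub} throughout. The pairs in (a) give spectrahedra by Theorem \ref{known} and Proposition \ref{LS3}. The three further pairs in (b) give shadows by Theorem \ref{shadow}. They do not give spectrahedra, by Theorems \ref{Q3} and \ref{O3}.

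Consider a pair that is not listed. If both ranks are at least 3, it contains $(S_+(3),S_+(3))$. Otherwise we may take $K=L_m$. If $K'$ has rank at least 4, then $m\ge4$ and the pair contains $(L_4,S_+(4))$. If $K'$ has rank 3, then $m\ge5$ and $K'\neq S_+(3)$, so the pair contains $(L_5,H_+(3))$. In each case Theorem \ref{negative} applies.
\end{proof}

In the table below, ``LMI'' marks a spectrahedron, ``lift'' a shadow that is not a spectrahedron, and ``none'' a cone that is not a shadow. In particular, wherever the tables of \cite{Hil08} record that neither the PSD nor the PPT condition is exact, no other semidefinite description exists.

\begin{center}
\begin{tabular}{c||c|c|c|c|c|c}
 & $L_n$ & $S_+(3)$ & $H_+(3)$ & $Q_+(3)$ & $O_+(3)$ & rank $\ge4$\\
\hline\hline
$L_3$ & LMI & LMI & LMI & LMI & lift & LMI\\
\hline
$L_4$ & LMI & LMI & LMI & lift & lift & none\\
\hline
$L_m$, $m\ge5$ & LMI & LMI & none & none & none & none\\
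\hline
rank $\ge3$ & as above & none & none & none & none & none
\end{tabular}
\end{center}

\begin{theorem}
Let $K_1,\dots,K_r$ be arbitrary nonzero symmetric cones. Then $\Sigma(K_1,\dots,K_r)$ is a spectrahedron (respectively, a shadow) if and only if the following two conditions hold. At most two of the $K_l$ are not polyhedral. Any two irreducible summands of rank at least 2, taken from different factors, form a pair listed in Theorem \ref{main}(a) (respectively, (b)).
\end{theorem}

\begin{proof}
The separable cone is the direct sum of the separable cones obtained by choosing one irreducible summand in each factor, and rays can be dropped from such a choice. If at most one cone remains, we get a symmetric cone. This is a spectrahedron, defined by positivity of the Jordan multiplication operator \cite{FK}. If two remain, Theorem \ref{main} applies. If three or more remain, then $\Sigma(L_3,L_3,L_3)$ is a linear section, and Theorem \ref{negative} applies.
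\end{proof}

\appendix

\section{Octonions}

The facts below are standard; see \cite{FK,Harvey}. The octonions $\OO\supset\HH\supset\C$ carry the scalar product $\langle a,b\rangle={\rm Re}(a\bar b)$. Any two octonions generate an associative subalgebra. Hermitian matrices carry the real trace form.

The determinant on ${\cal O}(2)$ is a quadratic form of signature $(1,9)$. A matrix $Y\in{\cal O}(2)$ acts on $\OO^2=\R^{16}$ as a real symmetric operator, which is PSD when $Y\in O_+(2)$. In this appendix, products of matrices in ${\cal O}(2)$ mean compositions of these operators. Put $\tilde Y=(\tr Y)I-Y$. This involution preserves $O_+(2)$, and $\langle\tilde Y,Y\rangle=2\det Y$. Let $q(u)=uu^*\in O_+(2)$ and $q(u,v)=(uv^*+vu^*)/2$.

\medskip\noindent{\bf (A1)} The following polynomial identities hold, and hence remain valid after complexification:
\begin{gather*}
\langle Y,q(u,v)\rangle=\langle u,Yv\rangle,\qquad \det q(u)=0,\qquad \widetilde{q(u)}\,u=0,\\
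\tilde YZ+\tilde ZY=Y\tilde Z+Z\tilde Y=\langle\tilde Y,Z\rangle\id .
\end{gather*}

\noindent{\bf (A2)} If $q(u)\preceq Y$ and $\det Y=0$, then $\tilde Yu=0$. Indeed, $0\le\langle u,\tilde Yu\rangle\le\langle\tilde Y,Y\rangle=0$. In particular, if $q(y)$ is dominated by a multiple of $q(d)$ and $d_1\ne0$, then $y_2=(d_2d_1^{-1})y_1$.

\medskip\noindent{\bf (A3)} For each $g\in SO^+(1,9)$, acting on ${\cal O}(2)$, there is an invertible real linear map $\hat g$ of $\OO^2$ with $q(\hat gu)=g\,q(u)$. This is the half-spin representation. Together with the positive scalars, the maps $\hat g$ act transitively on $\OO^2\setminus\{0\}$.

\medskip\noindent{\bf (A4)} Write $\left(\begin{smallmatrix}a&b^*\\b&Y\end{smallmatrix}\right)\in{\cal O}(3)$ as $(a,b,Y)$. For $a>0$, this element lies in $O_+(3)$ if and only if $aY\succeq q(b)$, and its determinant is $a\det(Y-q(b)/a)$. For $a=0$, it lies in $O_+(3)$ if and only if $b=0$ and $Y\succeq0$. The maps
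\[ \tau_w(a,b,Y)=\bigl(a,\ b+aw,\ Y+2q(b,w)+aq(w)\bigr),\qquad w\in\OO^2, \]
are automorphisms of $O_+(3)$, with $\tau_w^{-1}=\tau_{-w}$. So are the maps $(a,b,Y)\mapsto(a,s\hat gb,s^2gY)$, $s>0$, and conjugation by permutation matrices. The elements $c(u)=(1,u,q(u))$ generate all extreme rays with $a\ne0$, and $\tau_wc(u)=c(u+w)$. The connected automorphism group of $O_+(3)$ is closed under adjoints, multiplies the determinant by positive constants, and acts transitively on the elements of each given rank in the cone.

\medskip\noindent{\bf (A5)} If $\alpha\in\OO$ is not real and $(\beta\alpha)y=\beta(\alpha y)$ for all $\beta\in\OO$, then $y\in\R+\R\alpha$. Otherwise $\alpha$ and $y$ would generate a quaternion subalgebra and would not commute. A unit vector $\beta$ orthogonal to this subalgebra satisfies $(\beta\alpha)y=\beta(y\alpha)\ne\beta(\alpha y)$.

\begin{lemma}\label{null}
Let $n$ be a nonzero element of the complexification of ${\cal O}(2)$. If $\chi,\chi'$ in the complexification of $\OO^2$ satisfy $\tilde n\chi=\tilde n\chi'=0$, then $q(\chi',\chi)\in\C n$.
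\end{lemma}

\begin{proof}
Choose $Y$ with $\langle\tilde n,Y\rangle=1$, and put $\eta=\tilde Y\chi$. By (A1), $\chi=(n\tilde Y+Y\tilde n)\chi=n\eta$. For every $Z$, again by (A1),
\[ \langle\tilde Z,q(\chi',\chi)\rangle=\langle\chi',\tilde Zn\eta\rangle
=\langle\tilde Z,n\rangle\langle\chi',\eta\rangle-\langle\tilde n\chi',Z\eta\rangle
=\langle\tilde Z,n\rangle\langle\chi',\eta\rangle . \]
Hence $q(\chi',\chi)=\langle\chi',\eta\rangle\,n$.
\end{proof}

\end{document}
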